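\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\BBB}{\mathbb{B}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\card}[1]{\lvert #1\rvert}

\begin{document}

\title[Associative spectra of finite groupoids]{Associative spectra of finite groupoids.\\ Growth dichotomy, quasi-polynomiality, decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The associative spectrum of an arbitrary finite groupoid is shown to be either eventually quasi-polynomial or exponentially growing.
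It is decidable which case occurs, and in the first case the whole spectrum can be computed.
The exponential growth rate always exists and is computable, but it may be transcendental.
A finitely based spectrum of intermediate growth is constructed, which refutes a conjecture of Liebscher and Waldhauser.
\end{abstract}

\maketitle

\section{Introduction}

Let $\AAA=(A;\cdot)$ be a \emph{groupoid}, that is, a nonempty set with a binary operation.
The product $x_1x_2\cdots x_n$ can be parenthesized in $\frac1n\binom{2n-2}{n-1}$ ways, and each of them defines an $n$-ary operation on $A$.
The number of distinct operations so obtained is denoted by $s_n(\AAA)$, and the sequence of these numbers is the \emph{associative spectrum} of $\AAA$.
It is constant $1$ for semigroups, and its growth measures how badly the generalized associative law fails.

B.~Cs\'ak\'any and T.~Waldhauser \cite{CW} introduced this invariant and computed it for all two-element and many three-element groupoids.
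They observed that describing the spectra of all groupoids of a given size appears to be hard.
S.~Liebscher and T.~Waldhauser \cite{LieW} found polynomial spectra of every degree and proved that there is a continuum of spectra.
Only countably many of these can come from finite groupoids, and they asked which ones do.
They conjectured that every spectrum defined by finitely many bracketing identities does \cite[Section~7]{LieW}.

Later work has dealt with particular classes of operations, such as linear ones \cite{HH,LW3}.
E.~Lehtonen and T.~Waldhauser classified the spectra of graph algebras of undirected graphs \cite{LW1}, and they proved that the spectrum of any graph algebra is constant or grows exponentially, at a rate of at least $1.754\ldots$ \cite{LW2}.
Spectra are Hilbert series of nonsymmetric operads \cite{HL}, but this in itself restricts their growth very little (cf.\ \cite{QXZZ}).
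To our knowledge, it has remained open whether a finite groupoid can have a spectrum of intermediate growth, or one growing like $n^{5/2}$ or $n\log n$.

In this paper we settle the growth question for all finite groupoids.
We prove that for a finite groupoid $\AAA$ exactly one of the following holds:
\begin{itemize}
\item $s_n(\AAA)$ agrees with a quasi-polynomial for all large $n$, and $s_n(\AAA)=\Theta(n^d)$ for an integer $d\ge0$;
\item $s_n(\AAA)=\alpha^{n+o(n)}$ for a real number $\alpha>1$.
\end{itemize}

The necessary background is collected in Section~\ref{sec:prelim}.
In Section~\ref{sec:growth} we identify the condition that separates polynomial from exponential growth, and we show that $\lim s_n(\AAA)^{1/n}$ exists and is computable (Theorem~\ref{thm:growth}, Proposition~\ref{prop:computable}).
Quasi-polynomiality is proved in Section~\ref{sec:tame} (Theorem~\ref{thm:main}).
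There we also give an algorithm that decides from the operation table which case occurs and, in the first case, finds the generating function of the spectrum (Theorem~\ref{thm:decide}).
Section~\ref{sec:examples} contains two constructions.
The first is a finitely based spectrum of intermediate growth, which disproves the conjecture mentioned above.
The second shows that $\alpha$ can be transcendental and arbitrarily close to $1$.
Thus an exponential spectrum of a finite groupoid need not satisfy any linear recurrence with polynomial coefficients.

Analogous gaps are known for the growth of context-free languages \cite{Tro,Inc,BG}, where the slow case is also quasi-polynomial \cite{DIV}, and for codimensions of finite-dimensional algebras \cite{GMZ}.
These results count words or dimensions, whereas we count operations with a growing number of variables.
We do borrow the pumping decomposition and Parikh's theorem from language theory.
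The proof of Lemma~\ref{lem:test} is modelled on the equivalence test for branching programs that read their variables in different orders \cite{FHS}.
The constructions of Section~\ref{sec:examples} adapt a monoid of Y.~Kobayashi \cite{Kob} and the technique by which P.~Flajolet \cite{Fla} produced transcendental generating functions.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

We write $\IN=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.
The \emph{kernel} of a map is the partition of its domain into fibres.
A sequence is \emph{eventually quasi-polynomial} if there are polynomials $P_0,\dots,P_{m-1}$ such that its $n$-th term is $P_{n\bmod m}(n)$ for all large $n$.
The empty word is $\varepsilon$, and a \emph{factor} of a word is a block of consecutive letters.
A morphism of free monoids is \emph{alphabetic} if it sends each letter to a letter or to $\varepsilon$.

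\subsection{Bracketings and spectra}

\emph{Bracketings} are words in the symbols $x$, $($ and $)$, defined recursively: $x$ is a bracketing, and if $t_1,t_2$ are bracketings, then so is $(t_1t_2)$.
We also view them as binary trees.
The \emph{size} of a bracketing is its number of leaves, and $B_n$ is the set of bracketings of size $n$; note that $\card{B_n}\le4^{n-1}$.
A \emph{cherry} is a node both of whose children are leaves.

For $t\in B_n$ and $w\in A^n$, let $t(w)\in A$ be the value obtained by writing the letters of $w$ on the leaves of $t$ from left to right.
The \emph{range} of $t$ is $\{t(w)\mid w\in A^n\}$.
Two bracketings $t,t'\in B_n$ are \emph{equivalent}, written $t\sim t'$, if $t(w)=t'(w)$ for all $w\in A^n$.
The sequence of these equivalence relations is the \emph{fine spectrum} of $\AAA$, and $s_n=s_n(\AAA)=\card{B_n/{\sim}}$.

Let $\beta_i(t)$ be the result of replacing the $i$-th leaf of $t$ by $(xx)$.
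We call the maps $t\mapsto(xt)$, $t\mapsto(tx)$ and $\beta_i$ \emph{elementary steps}.
By \cite[Corollary~3.5]{LieW}, a sequence of equivalence relations on the sets $B_n$ is the fine spectrum of some groupoid if and only if it is preserved by all elementary steps.
A fine spectrum is \emph{finitely based} if it is the least one that contains some given finite set of pairs.

The following estimate allows us to pass from an arithmetic progression to all $n$.

\begin{lemma}\label{lem:step}
For every groupoid and every $n\ge2$,
\[
s_{n+1}\le 3s_n\log_2(s_1+\dots+s_n)\le 6ns_n .
\]
\end{lemma}

\begin{proof}
For $t\in B_n$, let $\ell_k$ be the number of left parentheses immediately preceding the $k$-th leaf.
The sequence $(\ell_1,\dots,\ell_n)$ determines $t$ \cite[2.6]{CW}, and we order $B_n$ lexicographically by these sequences.
The map $\beta_i$ replaces the entry $\ell_i$ by the two entries $\ell_i+1,0$, so it is strictly increasing.
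Call a bracketing \emph{minimal} if it is the least one in its equivalence class.
If $\beta_i(t)$ is minimal, then so is $t$; that is, contracting a cherry preserves minimality.

If a minimal $t\in B_n$ has $W$ cherries, then contracting arbitrary sets of them gives $2^W$ distinct minimal bracketings.
Hence $W\le\log_2(s_1+\dots+s_n)\le 2n$.

Now let $t'\in B_{n+1}$ be minimal, and contract a deepest cherry of $t'$.
Its sibling is a leaf or a cherry.
Thus $t'=\beta_i(t)$, where $t\in B_n$ is minimal and the $i$-th leaf of $t$ is a child or a sibling of a cherry.
A bracketing with $W$ cherries has at most $3W$ such leaves.
\end{proof}

\subsection{Contexts}

A \emph{context} is obtained from a bracketing by replacing one leaf by the symbol $\square$.
It has \emph{bidegree} $(i,j)$ if there are $i$ leaves to the left and $j$ leaves to the right of $\square$.
Substituting a bracketing $r$ or a context $C'$ for $\square$ in a context $C$ gives a bracketing $C[r]$ or a context $CC'$, respectively.
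An \emph{input} of $C$ is a word $w\in A^{i+j}$.
Writing $w$ on the leaves other than $\square$ defines a map $C_w\colon A\to A$.

\subsection{Simple words}

We use the following standard facts.
A subset of $\IN^k$ is \emph{definable} if it is first-order definable in Presburger arithmetic $(\IN;+)$; the truth of sentences of this theory is decidable.
The \emph{Parikh vector} of a word lists the number of occurrences of each letter.

\begin{proposition}\label{prop:facts}
Let $\LL$ be a context-free language, given by a grammar.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{f:parikh} \textup{(\cite{Par,GS})} The set of Parikh vectors of $\LL$ is definable, and a defining formula can be computed.
\item\label{f:bounded} \textup{(\cite{LL,GMM})} One can compute words $y_1,\dots,y_p$ such that $\LL\cap y_1^*\cdots y_p^*$ has the same set of Parikh vectors as $\LL$.
\item\label{f:disjoint} \textup{(\cite{GS,ES})} Every definable set is a finite disjoint union of sets of the form $b+\IN p_1+\dots+\IN p_m$, where $b,p_1,\dots,p_m\in\IN^k$ and $p_1,\dots,p_m$ are linearly independent.
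\end{enumerate}
\end{proposition}

A representation as in \ref{f:disjoint} can be found by search, since the correctness of a candidate is expressed by a Presburger sentence.

\begin{definition}
Let $K\ge1$.
A \emph{$K$-code} over a finite alphabet is a tuple $(y_1,\dots,y_K;m_1,\dots,m_K)$, where $m_k\in\IN$ and each $y_k$ is a nonempty word of length at most $K$.
It \emph{codes} the word $z_1\cdots z_K$, where $z_k$ is the prefix of length $m_k$ of $y_ky_ky_k\cdots$.
A word is \emph{$K$-simple} if it has a $K$-code.
\end{definition}

After numbering the finitely many possible words $y_k$, we regard $K$-codes as elements of $\IN^{2K}$.
For $K'\ge K$, a $K$-code becomes a $K'$-code by adding empty pieces.
Factors and alphabetic images of $K$-simple words are $K$-simple, and the concatenation of a $K$-simple and a $K'$-simple word is $(K+K')$-simple.
Since bracketings and contexts are words, the definition applies to them as well.

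\begin{lemma}\label{lem:simple}
Let $\LL$ be a context-free language, let $h_1,\dots,h_r$ be alphabetic morphisms on its alphabet, and let $K\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{s:def} The set of all $r$-tuples of $K$-codes that code $h_1(z),\dots,h_r(z)$ for some $z\in\LL$ is definable.
\item\label{s:wit} There is a number $K'$ with the following property: if $z\in\LL$ and all the words $h_l(z)$ are $K$-simple, then there is a $K'$-simple $z'\in\LL$ with $h_l(z')=h_l(z)$ for all $l\in[r]$.
\end{enumerate}
Both a defining formula and $K'$ can be computed.
\end{lemma}

\begin{proof}
Fix the words $y_{l,k}$ ($l\in[r]$, $k\in[K]$) that appear in the $r$ codes; there are finitely many choices.
Decorate each letter of a word $z\in\LL$ with an element of $[K]^r$, subject to two conditions for each $l$.
First, the $l$-th decorations are nondecreasing along $z$.
Second, for each $k$, the factor of $z$ with $l$-th decoration $k$ is mapped by $h_l$ to a prefix of $y_{l,k}y_{l,k}\cdots$; let $m_{l,k}$ be the length of this prefix.
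These conditions are regular, so the decorated words form a context-free language.

The word $z$ has a decoration with given numbers $m_{l,k}$ if and only if $(y_{l,1},\dots,y_{l,K};m_{l,1},\dots,m_{l,K})$ codes $h_l(z)$ for each $l$.
Moreover, the $m_{l,k}$ are linear functions of the Parikh vector of the decorated word.
Hence \ref{s:def} follows from Proposition~\ref{prop:facts}\ref{f:parikh}.
By Proposition~\ref{prop:facts}\ref{f:bounded}, there is a $K'$ such that every decorated word has the same Parikh vector as a $K'$-simple decorated word.
The latter has the same numbers $m_{l,k}$, and removing its decorations gives the word $z'$ required in \ref{s:wit}.
\end{proof}

We apply this lemma to \emph{labelled} bracketings and contexts, in which each $x$ is replaced by a letter from a finite alphabet.
The \emph{shape} of such a word is obtained by turning the labels back into $x$, and its \emph{yield} by erasing the parentheses; both maps are alphabetic morphisms.
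Any property that is determined by a finite-valued attribute computed from the leaves to the root defines a context-free language of labelled bracketings or contexts: take the values of the attribute as nonterminals.
For finite $\AAA$, the value $t(w)$, the range of $t$, the map $C_w$, and the set of all maps $C_w$ of a context $C$ are such attributes.

\section{Loops and the growth dichotomy}\label{sec:growth}

Throughout this section and the next one, $\AAA$ is a finite groupoid.
We attach to each node of a bracketing the values that can arrive there from below and the ways in which they can be processed above.

\begin{definition}
Let $X$ be a context and $r$ a bracketing.
The \emph{type} of the pair $(X,r)$ is $(S,D)$, where $S$ is the range of $r$ and
\[
D=\{X_w|_S \mid w\text{ is an input of }X\}\subseteq A^S .
\]
The pairs $(S,D)$ arising in this way are the \emph{types of $\AAA$}; there are finitely many.
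A node of a bracketing $t$ determines a factorization $t=X[r]$, where $r$ is the subtree at that node, and the type of the node is that of $(X,r)$.
\end{definition}

\begin{definition}\label{def:loop}
Let $q=(S,D)$ be a type.
A context $C$ of bidegree $(i,j)$ is a \emph{loop at $q$} if
\[
\bigcup_{w\in A^{i+j}} C_w(S)=S
\quad\text{and}\quad
\{d\circ C_w|_S\mid d\in D,\ w\in A^{i+j}\}=D .
\]
Such a loop defines a surjection
\[
\Phi_C\colon D\times A^{i+j}\to D,\qquad (d,w)\mapsto d\circ C_w|_S .
\]
Let $\kappa_q(i,j)$ be the number of distinct kernels of the maps $\Phi_C$, where $C$ runs through the loops at $q$ of bidegree $(i,j)$.
Let $\alpha(\AAA)$ be the least real number $\alpha\ge1$ such that $\kappa_q(i,j)\le\alpha^{i+j}$ for all $q$, $i$ and $j$.
We say that $\AAA$ is \emph{tame} if $\alpha(\AAA)=1$, that is, if loops at the same type and of the same bidegree always have the same kernel.
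\end{definition}

There are at most $4^{i+j}$ contexts of bidegree $(i,j)$, so $\alpha(\AAA)$ exists and is at most $4$.

\begin{example}
Consider subtraction on $\ZZ_3$.
The pair $((\square x),x)$ has type $(\ZZ_3,D)$, where $D$ consists of the three translations.
The contexts $((\square x)x)$ and $(\square(xx))$ are loops of bidegree $(0,2)$ at this type, inducing $y\mapsto y-w_1-w_2$ and $y\mapsto y-w_1+w_2$.
The inputs $00$ and $11$ give the same map for the second loop but not for the first, so this groupoid is not tame.
\end{example}

\begin{lemma}\label{lem:replace}
Let $(X,r)$ have type $q=(S,D)$, and let $C,C'$ be loops at $q$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{r:type} The pairs $(XC,r)$ and $(X,C[r])$ have type $q$.
\item\label{r:nodes} Every node of $X$ or of $r$ has the same type in $XC[r]$ as in $XC'[r]$.
\item\label{r:equiv} If $C$ and $C'$ have the same bidegree and $\Phi_C=\Phi_{C'}$, then $XC[r]\sim XC'[r]$.
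\end{enumerate}
\end{lemma}

\begin{proof}
Statement \ref{r:type} follows from the two equalities defining a loop, because the inputs of $X$, $C$ and $r$ vary independently.
The type of a node of $X$ depends on the bracketing substituted in $X$ only through its range.
The type of a node of $r$ depends on the context above $r$ only through the set of maps that this context induces on $S$.
Hence \ref{r:type} implies \ref{r:nodes}.
Finally, for inputs $u,w,z$ of $X,C,r$, the value of $XC[r]$ is $\Phi_C(X_u|_S,w)(r(z))$, which gives \ref{r:equiv}.
\end{proof}

\begin{lemma}\label{lem:skeleton}
Let $N$ be the number of types of $\AAA$.
Every bracketing $t$ is obtained from a bracketing with fewer than $2^N$ nodes, called a \emph{skeleton} of $t$, by inserting above each node a loop at the type that this node has in $t$.
\end{lemma}

\begin{proof}
Let $q$ be the type of the root, and choose a node $\nu$ of type $q$ that has no proper descendant of type $q$.
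The context between the root and $\nu$ (possibly $\square$) is a loop at $q$, since both of its ends have type $q$.
We make $\nu$ the root of the skeleton.
If $\nu$ is not a leaf, we repeat the construction at each of its children, always taking types in $t$.
The types along a branch of the skeleton are distinct, so each branch has at most $N$ nodes.
\end{proof}

The next lemma is the source of exponential growth.
Its point is that a kernel can be read off from the induced operation, whichever loops follow it.

\begin{lemma}\label{lem:free}
Let $(X,r)$ have type $q=(S,D)$, and let $C^1,\dots,C^\kappa$ be loops at $q$ of the same bidegree whose maps $\Phi_{C^e}$ have pairwise distinct kernels.
Then, for every $m$, the $\kappa^m$ bracketings
\[
XC^{e_1}\cdots C^{e_m}[r]\qquad(e_1,\dots,e_m\in[\kappa])
\]
are pairwise inequivalent.
\end{lemma}

\begin{proof}
Suppose that two different sequences give equivalent bracketings, and consider the first place where they differ.
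We obtain $YC[r_1]\sim YC'[r_2]$, where $C,C'$ are two different members of our list and $r_1,r_2$ have the same size.
By Lemma~\ref{lem:replace}\ref{r:type}, the context $Y$ induces exactly the maps of $D$ on $S$, and both $r_1$ and $r_2$ have range $S$.
The equivalence therefore says that
\[
\Phi_C(d,w)\circ r_1=\Phi_{C'}(d,w)\circ r_2\qquad\text{for all }d\text{ and }w,
\]
where $r_1,r_2$ are viewed as surjections onto $S$.
Surjections can be cancelled on the right.
Hence $\Phi_C(d,w)=\Phi_C(d',w')$ if and only if $\Phi_{C'}(d,w)=\Phi_{C'}(d',w')$.
So the two kernels coincide, a contradiction.
\end{proof}

\begin{theorem}\label{thm:growth}
Let $\AAA$ be a finite groupoid and $\alpha=\alpha(\AAA)$.
Then
\[
\lim_{n\to\infty}s_n(\AAA)^{1/n}=\alpha,
\]
and there is a constant $c$ such that $s_n(\AAA)\le cn^c\alpha^n$ for all $n$.
In particular, the spectrum is bounded by a polynomial if $\AAA$ is tame, and it grows exponentially otherwise.
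\end{theorem}

\begin{proof}
Decompose each $t\in B_n$ as in Lemma~\ref{lem:skeleton}.
Record the skeleton and, for each of its nodes, the type $q$, the bidegree $(i,j)$ of the loop $C$ inserted there, and the map $\Phi_C$.
Two bracketings with the same record are equivalent: by Lemma~\ref{lem:replace}\ref{r:nodes} and \ref{r:equiv}, we can replace the loops of one by those of the other, one at a time.

There are boundedly many choices for the skeleton and the types, and at most $n^2$ choices for each of the fewer than $2^N$ bidegrees.
Two surjections onto $D$ with the same kernel differ by a permutation of $D$.
So, given $q=(S,D)$ and $(i,j)$, there are at most $\card{D}!\,\alpha^{i+j}$ choices for $\Phi_C$.
The sum of the numbers $i+j$ is less than $n$, and the upper bound follows.

For the lower bound, let $k=i+j>0$ and $\kappa=\kappa_q(i,j)\ge1$.
By Lemma~\ref{lem:free}, there is an $n_0$ such that $s_{n_0+mk}\ge\kappa^m$ for all $m$.
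For large $n$, take the least $m$ with $n_0+mk\ge n$.
Lemma~\ref{lem:step} gives $s_n\ge\kappa^m/(6(n+k))^k$, so $\liminf s_n^{1/n}\ge\kappa^{1/k}$.
Taking the supremum over $q$, $i$ and $j$, we get $\liminf s_n^{1/n}\ge\alpha$.
\end{proof}

\begin{proposition}\label{prop:computable}
The number $\alpha(\AAA)$ can be computed from the operation table of $\AAA$ to any prescribed precision.
\end{proposition}

\begin{proof}
Types can be enumerated and each $\kappa_q(i,j)$ can be computed, which gives lower bounds converging to $\alpha=\alpha(\AAA)$.
For upper bounds, put $\gamma_m=\max_{m<k\le2m}s_k^{1/(k-1)}$.
By Theorem~\ref{thm:growth}, $\gamma_m\to\alpha$, so it suffices to prove that $\alpha\le(3m(m+1))^{1/m}\gamma_m$.

A bracketing of size greater than $m$ has a subtree whose size lies between $m+1$ and $2m$.
By repeatedly contracting such subtrees, we cut any $t\in B_n$ into $r\le n/m$ pieces of such sizes $k_1,\dots,k_r$ and a top piece of size at most $m$.
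Here $\sum(k_i-1)\le n$.
The pieces have $n+r$ leaves altogether, and at $r$ of these another piece is attached.
List the pieces in preorder.
Their sizes, their equivalence classes and the set of attachment leaves determine the class of $t$.
Thus
\[
s_n\le\sum_{r\le n/m}m^{r+1}\binom{n+r}{r}4^m\gamma_m^{\,n}.
\]
Since $\binom{n+r}{r}\le(1+1/m)^n(m+1)^r\le(3(m+1))^{n/m}$, the claim follows by taking $n$-th roots.
\end{proof}

\section{Spectra of tame groupoids}\label{sec:tame}

To count the equivalence classes exactly, we describe them in Presburger arithmetic.
We first show that in a tame groupoid every class has a simple representative.
Then we show that simple bracketings can be compared on simple words alone.

\begin{lemma}\label{lem:normal}
If $\AAA$ is tame, then there is a $K$ such that every bracketing is equivalent to a $K$-simple one.
\end{lemma}

\begin{proof}
Fix a type $q=(S,D)$.
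We claim that there is a $K_2$ such that for every loop $C$ at $q$ there is a $K_2$-simple loop $C'$ at $q$, of the same bidegree, with $\Phi_{C'}=\Phi_C$.

A labelling of a context by the alphabet $A^D$ is the same thing as a family $(w_e)_{e\in D}$ of inputs.
For a family $f=(f_e)_{e\in D}$ of maps $A\to A$, let $\LL(f)$ be the set of labelled loops $C$ at $q$ with $C_{w_e}=f_e$ for all $e$.
This language is context-free.
Let $\LL$ be the union of the languages $\LL(f)$ over those $f$ such that for each $e\in D$ there is a $d\in D$ with $d\circ f_e|_S=e$.
Since the maps $\Phi_C$ are surjective, every loop at $q$ has a labelling that belongs to $\LL$.

Apply Lemma~\ref{lem:simple}\ref{s:wit} to $\LL$ and the morphism that sends a labelled context of bidegree $(i,j)$ to the $3$-simple word $x^i\square x^j$.
We get a $K_1$ with the following property.
For each bidegree $(i,j)$ of a loop at $q$, there is a loop $P$ of this bidegree with a labelling $(w_e)$ whose yield is $K_1$-simple and such that
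\begin{equation}\label{eq:meets}
D\times\{w_e\mid e\in D\}\text{ meets every block of the kernel of }\Phi_P .
\end{equation}

Now let $C$ be any loop at $q$ of bidegree $(i,j)$.
Label it by this same family $(w_e)$, and put $f_e=C_{w_e}$.
Apply Lemma~\ref{lem:simple}\ref{s:wit} to $\LL(f)$ and the yield morphism.
We get a $K_2$-simple loop $C'$ of bidegree $(i,j)$ with $C'_{w_e}=f_e$ for all $e$.
As there are finitely many $f$, the number $K_2$ can be chosen independently of $C$.
The maps $\Phi_C$ and $\Phi_{C'}$ agree on the set in \eqref{eq:meets}, and by tameness both have the same kernel as $\Phi_P$.
Hence they are equal, and the claim is proved.

Finally, decompose a bracketing as in Lemma~\ref{lem:skeleton}, and use Lemma~\ref{lem:replace} to replace each loop $C$ by $C'$.
The resulting word is a concatenation of boundedly many single symbols and factors of simple loops, so it is $K$-simple for a fixed $K$.
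\end{proof}

The next two lemmas hold for all finite groupoids, tame or not.

\begin{lemma}\label{lem:test}
For every $K$ one can compute a $K'$ such that two $K$-simple bracketings $t,t'\in B_n$ are equivalent whenever $t(w)=t'(w)$ for all $K'$-simple words $w\in A^n$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:simple}\ref{s:wit} to the language of $A$-labelled bracketings with a given value and to the shape morphism.
We get a $K_1$ such that every value of a $K$-simple bracketing is attained on a $K_1$-simple word.
Subtrees of $t$ are $K$-simple.
So for each node $\nu$ of $t$ and each $a$ in the range of the subtree at $\nu$, we can fix a $K_1$-simple word $\rho(\nu,a)$ on which this subtree has value $a$.
If $\nu$ is a leaf, then $\rho(\nu,a)=a$.

We claim that one can compute a $K_2$, depending only on $\AAA$ and $K$, with the following property.
\begin{itemize}
\item[$(*)$] If $z,z'$ are $2K_1$-simple words of equal length and $t'(uzv)\ne t'(uz'v)$, then $t'(\bar uz\bar v)\ne t'(\bar uz'\bar v)$ for some $\bar u,\bar v$ such that $\card{\bar u}=\card u$, $\card{\bar v}=\card v$, and both $\bar uz\bar v$ and $\bar uz'\bar v$ are $K_2$-simple.
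\end{itemize}
To see this, label bracketings by the alphabet $A\sqcup(A\times A)$ and evaluate them twice.
A label $a$ is read as $a$ both times, while a label $(a,a')$ is read first as $a$ and then as $a'$.
The labelled bracketings whose two values differ form a context-free language.
Let $h_1$ be the shape morphism.
Let $h_2$ and $h_3$ erase parentheses, send the labels in $A$ to $x$, and send $(a,a')$ to $a$ and to $a'$, respectively.
The hypothesis of $(*)$ provides a member of the language with images $t'$, $x^{\card u}zx^{\card v}$ and $x^{\card u}z'x^{\card v}$.
These are $\max(K,2K_1+2)$-simple, so $(*)$ follows from Lemma~\ref{lem:simple}\ref{s:wit}.

Put $K'=\max(K_1,K_2)$, and assume that $t$ and $t'$ agree on $K'$-simple words.
Let $\nu$ be a node of $t$ with children $\nu_1,\nu_2$, and let
\[
z=\rho(\nu_1,a_1)\rho(\nu_2,a_2),\qquad z'=\rho(\nu,a_1\cdot a_2).
\]
Replacing $z$ by $z'$ at the positions of the leaves below $\nu$ never changes the value of $t$.
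It never changes the value of $t'$ either.
Otherwise $(*)$ would give two $K'$-simple words on which $t'$ takes different values while $t$ takes the same value.

Starting from an arbitrary $w\in A^n$, perform these replacements at all inner nodes of $t$, children before parents.
We arrive at the $K_1$-simple word $w_0=\rho(\text{root},t(w))$.
Therefore $t'(w)=t'(w_0)=t(w_0)=t(w)$.
\end{proof}

\begin{lemma}\label{lem:presburger}
For every $K$, one can compute Presburger formulas in $K$-codes $\cc,\cc'$ and a number $n$ that express ``$\cc$ codes a bracketing of size $n$'' and ``$\cc$ and $\cc'$ code equivalent bracketings''.
\end{lemma}

\begin{proof}
The $K$-codes of bracketings form a definable set by Lemma~\ref{lem:simple}\ref{s:def}.
The number of letters $x$ in a prefix of length $m$ of a fixed periodic word is a definable function of $m$.
This gives the first formula.

Let $K'\ge K$ be as in Lemma~\ref{lem:test}.
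Apply Lemma~\ref{lem:simple}\ref{s:def} to the $A$-labelled bracketings with value $a$ and to the shape and yield morphisms.
We get a formula $V_a(\cc,\mathbf w)$ saying that $\cc$ codes a bracketing $t$ and that $\mathbf w$ is a $K'$-code of a word $w$ with $t(w)=a$.
By Lemma~\ref{lem:test}, the bracketings coded by $\cc$ and $\cc'$ are equivalent if and only if they have the same size and
\[
\forall\mathbf w\ \bigwedge_{a\in A}\bigl(V_a(\cc,\mathbf w)\leftrightarrow V_a(\cc',\mathbf w)\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For a finite groupoid $\AAA$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{m:sub} $\liminf s_n(\AAA)^{1/n}=1$.
\item\label{m:tame} $\AAA$ is tame.
\item\label{m:simple} For some $K$, every bracketing is equivalent to a $K$-simple one.
\item\label{m:quasi} The associative spectrum of $\AAA$ is eventually quasi-polynomial.
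\item\label{m:theta} $s_n(\AAA)=\Theta(n^d)$ for some $d\in\IN$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications \ref{m:sub}~$\Rightarrow$~\ref{m:tame} and \ref{m:tame}~$\Rightarrow$~\ref{m:simple} follow from Theorem~\ref{thm:growth} and Lemma~\ref{lem:normal}, and \ref{m:theta}~$\Rightarrow$~\ref{m:sub} is clear.

\ref{m:simple}~$\Rightarrow$~\ref{m:quasi}:
From each equivalence class, select the lexicographically least $K$-code of a member of that class.
By Lemma~\ref{lem:presburger}, the set of pairs $(\cc,n)$, where $\cc$ is a selected code of a bracketing of size $n$, is definable.
It has exactly $s_n$ elements with last coordinate $n$.
Decompose it as in Proposition~\ref{prop:facts}\ref{f:disjoint}.
Every vector $p_i$ in the decomposition has a positive last coordinate, because each $s_n$ is finite.
Consequently $\sum_ns_nz^n$ is a finite sum of terms
\begin{equation}\label{eq:gf}
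\frac{z^{n_0}}{(1-z^{n_1})\cdots(1-z^{n_m})}\qquad(n_1,\dots,n_m\ge1).
\end{equation}
The coefficients of such a series are eventually quasi-polynomial.

\ref{m:quasi}~$\Rightarrow$~\ref{m:theta}:
Let $s_n=P_{n\bmod m}(n)$ for large $n$.
All the $P_k$ have positive leading coefficients.
Lemma~\ref{lem:step} gives $s_{n+1}=O(s_n\log n)$, so $\deg P_{k+1}\le\deg P_k$ for all $k$ modulo $m$.
Hence all these polynomials have the same degree.
\end{proof}

\begin{theorem}\label{thm:decide}
There is an algorithm that, given the operation table of a finite groupoid $\AAA$, decides whether $\AAA$ is tame and, if so, computes the rational function $\sum_ns_n(\AAA)z^n$.
\end{theorem}

\begin{proof}
Call $K$ \emph{sufficient} if for all $K$-simple bracketings $t_1,t_2$ the product $(t_1t_2)$ is equivalent to a $K$-simple bracketing.
By induction on size, this holds if and only if every bracketing is equivalent to a $K$-simple one.
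A $(2K+2)$-code of $(t_1t_2)$ is obtained by joining $K$-codes of $t_1$ and $t_2$ with codes of the two parentheses.
So, by Lemma~\ref{lem:presburger}, sufficiency of $K$ is expressed by a computable Presburger sentence and is decidable.

Run two searches in parallel: one for a sufficient $K$, and one for a type $q$ and a bidegree $(i,j)$ with $\kappa_q(i,j)\ge2$.
By Theorem~\ref{thm:main}, exactly one of them succeeds.
Once a sufficient $K$ is known, the proof of Theorem~\ref{thm:main} produces the terms \eqref{eq:gf} effectively.
\end{proof}

\begin{corollary}
Given finite groupoids $\AAA$ and $\BBB$, at least one of which is tame, one can decide whether they have the same associative spectrum, and whether they have the same fine spectrum.
\end{corollary}

\begin{proof}
If only one of them is tame, both answers are negative.
If both are tame, then so is $\AAA\times\BBB$, since $s_n(\AAA\times\BBB)\le s_n(\AAA)s_n(\BBB)$.
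We can then compute the three generating functions.
The fine spectra coincide if and only if all three are equal.
\end{proof}

\section{Some examples}\label{sec:examples}

Every degree $d$ in Theorem~\ref{thm:main} occurs, by the polynomial spectra of finite groupoids in \cite[Example~7.2]{LieW}.
We now show that finiteness of the groupoid cannot be replaced by finiteness of a basis of identities, and that the exponential case is much less regular than the tame one.

Both constructions use the contexts $\Lf=(x\square)$ and $\Rt=(\square x)$, and we identify a word $w\in\{\Lf,\Rt\}^*$ with the corresponding product of contexts.
Following \cite{CW}, we call $w[(xx)]$ a \emph{nest}.
Distinct words give distinct nests.
A bracketing of size at least $2$ that is not a nest has a node neither of whose children is a leaf.

\begin{proposition}\label{prop:intermediate}
There is a finitely based fine spectrum with $\log s_n=\Theta(\sqrt n)$.
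No finite groupoid has this fine spectrum, or even the same numbers $s_n$.
\end{proposition}

\begin{proof}
The second sentence follows from the first by Theorem~\ref{thm:growth}.
Put $a=\Lf\Rt$, $b=\Lf^2\Rt^2$ and $c=\Lf^3\Rt^3$.
The \emph{forbidden} words are $acc$, $\Lf^4$, $\Rt^4$ and $\Rt\Lf^i\Rt^j\Lf$ for distinct $i,j\in[3]$.
A bracketing of size at least $2$ is \emph{void} if it is not a nest, or if it is $w[(xx)]$ for a word $w$ with a forbidden factor.
Let $\sigma$ be the least fine spectrum in which
\[
ab[(xx)]\sim ba[(xx)],\qquad bc[(xx)]\sim aca[(xx)],
\]
and any two void bracketings of the same size $n\le17$ are equivalent.

We first show, by induction on $n$, that this last statement holds for all $n$.
Elementary steps preserve voidness.
Every void bracketing is obtained by elementary steps from $((xx)(xx))$ or from $f[(xx)]$ with $f$ forbidden, and these have size at most $16$.
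So for $n\ge18$, each void bracketing of size $n$ is the image of a void bracketing under an elementary step.
By the induction hypothesis, each step maps all void bracketings of size $n-1$ into a single class.
For a void $t\in B_{n-2}$ and $i\in[n-2]$ we have
\[
\beta_{i+1}((xt))=(x\,\beta_i(t)),\qquad \beta_i((tx))=(\beta_i(t)\,x),
\]
and these equalities show that the classes belonging to the different steps all coincide.

Let $\equiv$ be the congruence of $\{\Lf,\Rt\}^*$ generated by $ab\equiv ba$ and $bc\equiv aca$.
Call a word \emph{live} if no word congruent to it has a forbidden factor.
Congruent words have the same bidegree.
Hence an elementary step sends the nests of two congruent words $w,w'$ either to two non-nests, or to the nests of the words obtained by adding the same letter at the same end of $w$ and $w'$.
Each such addition arises from a step.
It follows that, for $n\ge4$, the classes of $\sigma$ on $B_n$ are the $\equiv$-classes of live words of length $n-2$, together with one class containing everything else.

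Cut a live word in the middle of each factor $\Rt\Lf$.
All pieces belong to $\{a,b,c\}$, except possibly the first and the last, which have length at most $6$.
The rules $ba\to ab$ and $bc\to aca$ on $\{a,b,c\}^*$ terminate and have no overlaps.
So they bring each word to a unique normal form
\begin{equation}\label{eq:nf}
a^{i_0}c\,a^{i_1}c\cdots a^{i_{k-1}}c\,a^{i_k}b^m .
\end{equation}
Since $b^hacc\equiv a^{h+1}ca^hc$, a live word must have $i_0\le\dots\le i_{k-1}$.
Thus $s_n\le n^{O(1)}p(n)$, where $p$ is the partition function.

Conversely, if a product of at least two of the words $a,b,c$ occurs as a factor of a word in $\{a,b,c\}^*$, then it occurs in accordance with the factorization.
Indeed, each factor $\Rt\Lf$ marks a boundary, and the lengths of the adjacent runs identify the two pieces that meet there.
Hence different words \eqref{eq:nf} are incongruent, and their classes lie in $\{a,b,c\}^*$, where the only possible forbidden factor is $acc$.
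Suppose that a word $u\,acc\,v$ has normal form \eqref{eq:nf}.
The normal form of $u$ is $u'b^h$ with $u'\in\{a,c\}^*$, so \eqref{eq:nf} begins with $u'a^{h+1}ca^hc$.
Therefore \eqref{eq:nf} is live whenever $i_0\le\dots\le i_{k-1}$.
Taking $m=0$ and adjusting $i_k$, we get $s_n\ge p(\lfloor(n-2)/8\rfloor)$ for even $n\ge4$.
As $\log p(n)=\Theta(\sqrt n)$, Lemma~\ref{lem:step} completes the proof.
\end{proof}

\begin{proposition}\label{prop:transcendental}
There is a transcendental number $\lambda>1$ such that for every integer $G\ge7$ some finite groupoid $\AAA_G$ has $\alpha(\AAA_G)=\lambda^{1/G}$.
The spectrum of $\AAA_G$ satisfies no nontrivial linear recurrence with polynomial coefficients.
\end{proposition}

\begin{proof}
\emph{The number $\lambda$.}
Let $\Sigma=\{0,1,\#\}$.
A \emph{block} is a sequence of pairs of words over $\Sigma$, called \emph{tiles}, of one of the two forms
\[
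(\#,\#)\,\{(0,0),(1,1)\}^*,\qquad
(\#,\#1)\,\{(0,00),(1,10)\}^*\,(1,\varepsilon)\,(0,\varepsilon)^* .
\]
Multiplying the tiles componentwise gives the pairs $(\#w,\#w)$ and $(\#v10^m,\#1\theta(v))$, respectively, where $\theta$ is the morphism $0\mapsto00$, $1\mapsto10$.
Let $U$ be the set of all these pairs.

A pair has both forms when $w=v10^m=1\theta(v)$.
In that case the letters of $w$ satisfy $w_1=1$, $w_{2i}=w_i$ and $w_{2i+1}=0$, so the $1$'s of $w$ stand exactly at the powers of $2$, and $\card v+1$ must be a power of $2$.
Each such value of $\card v$ gives exactly one solution.
Counting pairs by their total length, we find that $U$ has the generating function
\[
u(z)=\frac{z^2}{1-2z^2}+\frac{z^4}{(1-z)(1-2z^3)}-\sum_{k\ge2}z^{2^k}.
\]
This function increases from $0$ to $\infty$ on $[0,2^{-1/2})$, so $u(1/\lambda)=1$ for a unique $\lambda>\sqrt2$.
By Mahler's theorem \cite{Mah}, $\sum_kz^{2^k}$ is transcendental for every algebraic $z$ with $0<\card z<1$.
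Hence $\lambda$ is transcendental.
Because of the letters $\#$, the monoid $U^*$ is freely generated by $U$.
So the number $g_k$ of its elements of total length $k$ has generating function $1/(1-u(z))$, and $\limsup g_k^{1/k}=\lambda$.

\emph{The groupoid.}
Number the six tiles with nonempty second component from $1$ to $6$.
If tile number $i$ is $(\xi,\eta)$, its \emph{direction word} is
\[
\Lf^{G-1}\Rt^i\Lf\Rt^{G\card\eta-i}.
\]
The other two tiles have direction word $\Lf^G$.
Encode a tile $(\xi,\eta)$ as a word over $\{\Lf,\Rt\}\times\Sigma$ by labelling its direction word: the $\Lf$'s carry $\xi$, and the $\Rt$'s carry the letters of $\eta$, each repeated $G$ times.
Let $Y$ be the regular language of encodings of finite sequences of blocks.

In the direction word of a member of $Y$, the factor $\Lf\Lf\Rt^i\Lf\Rt$ occurs only at one fixed place inside each tile number $i$.
So these six tiles can be recognized, together with their positions, from the directions alone.
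The tiles between them are then forced by the form of the blocks.
In particular, a word of $Y$ is determined by its direction word.

Let $M$ be the syntactic monoid of $Y$ and $\varphi$ the syntactic morphism.
The words that are not factors of members of $Y$ form the zero $\mathbf 0$ of $M$.
Define $\AAA_G$ on $M\sqcup\Sigma$ by
\[
\xi\cdot m=\varphi(\Lf,\xi)\,m,\qquad m\cdot\xi=\varphi(\Rt,\xi)\,m\qquad(\xi\in\Sigma,\ m\in M),
\]
all other products being $\mathbf0$.
Non-nests induce the constant operation $\mathbf0$.
A context $w\in\{\Lf,\Rt\}^*$ whose input consists of letters of $\Sigma$ acts on $M$ as left multiplication by $\varphi(\hat w)$, where $\hat w$ is $w$ labelled by the input.
With any other input it maps $M$ to $\mathbf0$.

\emph{Lower bound.}
For each element of $U^*$ of total length $k$, choose a word $y\in Y$ that represents it, and let $w$ be its direction word, of length $Gk$.
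Evaluate $w[x]$ with the identity of $M$ in place of $\square$ and letters of $\Sigma$ elsewhere.
The value lies in $\varphi(Y)$ exactly when $\hat w=y$.
Hence distinct elements of $U^*$ with the same component lengths give inequivalent bracketings.
So $s_{Gk+1}\ge g_k/(k+1)$, and $\alpha(\AAA_G)\ge\lambda^{1/G}$.

\emph{Upper bound.}
Suppose that $w[(xx)]$ is not constantly $\mathbf0$.
Then some labelling of $w$ is a factor of a member of $Y$.
Write $w=w_1w_2w_3$, where the cuts are made just before the first and just before the last occurrence of the direction word of a tile containing $\#$.
If there is no such occurrence, let $w=w_1$.
Since these tiles are recognizable, every labelling of $w$ with $\varphi(\hat w)\ne\mathbf0$ restricts on $w_2$ to one and the same word $y\in Y$.
The operation induced by $w[(xx)]$ is therefore determined by $w_1$, $w_3$, $\varphi(y)$ and the element of $U^*$ represented by $y$.

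Each of $w_1$ and $w_3$ meets at most three blocks.
Inside a block, a binary choice of tile uses up at least $2G$ letters.
So there are at most $n^{O(1)}2^{m/(2G)}$ possibilities of length $m\le n$ for each of these two words, and
\[
s_n\le n^{O(1)}\max_{Gk\le n}\ g_k\,2^{(n-Gk)/(2G)} .
\]
Since $\sqrt2<\lambda$, this gives $\alpha(\AAA_G)\le\lambda^{1/G}$.

Finally, if an integer sequence satisfies a nontrivial linear recurrence with polynomial coefficients, then its generating function satisfies a nontrivial linear differential equation over $\mathbb Q[z]$, so all its finite singularities are algebraic.
By Pringsheim's theorem, the transcendental number $\lambda^{-1/G}$ is a singularity of $\sum_ns_n(\AAA_G)z^n$.
\end{proof}

Since $\lambda^{1/G}\to1$, the uniform lower bound on exponential growth rates that holds for graph algebras \cite{LW2} has no analogue for finite groupoids in general.

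\begin{thebibliography}{99}

\bibitem{BG} M. R. Bridson, R. H. Gilman, \emph{Context-free languages of sub-exponential growth}, J. Comput. System Sci. 64 (2002), 308--310.

\bibitem{CW} B. Cs\'ak\'any, T. Waldhauser, \emph{Associative spectra of binary operations}, Mult.-Valued Log. 5 (2000), 175--200.

\bibitem{DIV} F. D'Alessandro, B. Intrigila, S. Varricchio, \emph{The Parikh functions of sparse context-free languages are quasi-polynomials}, arXiv:0807.0718.

\bibitem{ES} S. Eilenberg, M. P. Sch\"utzenberger, \emph{Rational sets in commutative monoids}, J. Algebra 13 (1969), 173--191.

\bibitem{Fla} P. Flajolet, \emph{Analytic models and ambiguity of context-free languages}, Theoret. Comput. Sci. 49 (1987), 283--309.

\bibitem{FHS} S. Fortune, J. Hopcroft, E. M. Schmidt, \emph{The complexity of equivalence and containment for free single variable program schemes}, in: ICALP 1978, Lecture Notes in Comput. Sci. 62, Springer, 227--240.

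\bibitem{GMM} P. Ganty, R. Majumdar, B. Monmege, \emph{Bounded underapproximations}, Form. Methods Syst. Des. 40 (2012), 206--231.

\bibitem{GMZ} A. Giambruno, S. Mishchenko, M. Zaicev, \emph{Algebras with intermediate growth of the codimensions}, Adv. in Appl. Math. 37 (2006), 360--377.

\bibitem{GS} S. Ginsburg, E. H. Spanier, \emph{Semigroups, Presburger formulas, and languages}, Pacific J. Math. 16 (1966), 285--296.

\bibitem{HH} N. Hein, J. Huang, \emph{Modular Catalan numbers}, European J. Combin. 61 (2017), 197--218.

\bibitem{HL} J. Huang, E. Lehtonen, \emph{The associative-commutative spectrum of a binary operation}, arXiv:2202.11826.

\bibitem{Inc} R. Incitti, \emph{The growth function of context-free languages}, Theoret. Comput. Sci. 255 (2001), 601--605.

\bibitem{Kob} Y. Kobayashi, \emph{A finitely presented monoid which has solvable word problem but has no regular complete presentation}, Theoret. Comput. Sci. 146 (1995), 321--329.

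\bibitem{LL} M. Latteux, J. Leguy, \emph{Une propri\'et\'e de la famille GRE}, in: Fundamentals of Computation Theory, Akademie-Verlag, Berlin, 1979, 255--261.

\bibitem{LW1} E. Lehtonen, T. Waldhauser, \emph{Associative spectra of graph algebras I. Foundations, undirected graphs, antiassociative graphs}, arXiv:2011.07621.

\bibitem{LW2} E. Lehtonen, T. Waldhauser, \emph{Associative spectra of graph algebras II. Satisfaction of bracketing identities, spectrum dichotomy}, arXiv:2011.08522.

\bibitem{LW3} E. Lehtonen, T. Waldhauser, \emph{Associativity conditions for linear quasigroups and equivalence relations on binary trees}, arXiv:2310.09184.

\bibitem{LieW} S. Liebscher, T. Waldhauser, \emph{On associative spectra of operations}, Acta Sci. Math. (Szeged) 75 (2009), 433--456; arXiv:1102.2337.

\bibitem{Mah} K. Mahler, \emph{Arithmetische Eigenschaften der L\"osungen einer Klasse von Funktionalgleichungen}, Math. Ann. 101 (1929), 342--366.

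\bibitem{Par} R. J. Parikh, \emph{On context-free languages}, J. Assoc. Comput. Mach. 13 (1966), 570--581.

\bibitem{QXZZ} Z. Qi, Y. Xu, J. J. Zhang, X. Zhao, \emph{Growth of nonsymmetric operads}, arXiv:2010.12172.

\bibitem{Tro} V. I. Trofimov, \emph{Growth functions of some classes of languages}, Cybernetics 17 (1981), 727--731.

\end{thebibliography}

\end{document}
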